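# A perceptron of nearly minimal width as a universal model of nonlinear dynamical systems

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine, to within one neuron, how wide a perceptron with one hidden sigmoidal layer must be for its iterations to model all ODEs with $d$ variables and $q$ parameters. Let $D=d+\max(q,1)$. An autonomous map with $D+1$ neurons and two auxiliary variables can follow any smooth system of this size, on any finite time interval and with any accuracy. The approximation holds at every iteration and includes any number of derivatives with respect to initial conditions and parameters. Fewer than $D$ neurons are not enough, however many auxiliary variables are used. If the biases may change in time, the minimum is exactly $D$. We also prove that one auxiliary variable is necessary and sufficient for an autonomous map of bounded width to be universal. For the Lorenz and Rössler families the smallest width is 6 or 7, and for the Hindmarsh–Rose family it is 5 or 6. The price of the small width is a small time step and finely tuned weights.

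## 1 Introduction

This paper is about the smallest size of the map

$$u_{n+1}=u_n+\sigma(u_nA_0+pB_0+a_0)A_1+a_1,\qquad \sigma(y)=\frac1{1+e^{-y}},\tag{1}$$

that can serve as a model of arbitrary ODEs. Here $u_n\in\mathbb R^{N_u}$ and the parameters $p$ are row vectors, and $\sigma$ acts element-wise on $N_h$ hidden neurons. Kuptsov, Kuptsova and Stankevich [1] proposed (1) as a universal model. They trained it for the Lorenz, Rössler and Hindmarsh–Rose systems with $N_h=200$, $100$ and $50$, and compared its dynamics with numerical solutions. Their theoretical support is the universal approximation theorem, in which the width depends on the system and on the accuracy.

There are two reasons to remove this dependence. The first is theoretical. One purpose of a universal model is to study many systems through a single equation, and a family of maps of unbounded width is not a single finite-parameter equation. The second is that the number of neurons is a basic resource of any implementation, and one would like to know how much of it is unavoidable.

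We show that the width can be fixed once the numbers of variables and parameters are known, and we prove a lower bound that differs from our construction by one neuron. The form of (1) is kept. We only append two auxiliary variables to the state, a clock and a register, and allow the time step to be small. The modeled system is stored in a superstable periodic orbit of the clock.

## 2 Mathematical background: universal approximation with few neurons

The density of sigmoidal networks in continuous functions was proved by Cybenko [2], and the version with derivatives by Hornik, Stinchcombe and White [3]. Funahashi and Nakamura [4] deduced that recurrent networks approximate trajectories of ODEs. Analogous results hold for residual networks [5] and semi-autonomous neural ODEs [6]. In all these theorems the number of neurons grows with the accuracy.

The width can be bounded if every layer has its own weights [7–10]. A narrow neural ODE can likewise imitate a wide one by switching its weights [11]. In these constructions the information about the target is supplied from outside by a long sequence of weights, which (1) does not have.

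The closest results concern iterations of one network. Zhang, Lu and Zhao [12] approximate continuous functions of $d$ variables by iterating a ReLU block. Its width is $69d+48$ and its depth is 5 for the $L^p$ norm; for the uniform norm they are $4^{d+5}d$ and $3+2d$. Abadie, Hutter and Bölcskei [13] approximate every continuous function of one variable by a ReLU recurrent network with at most 5320 neurons, whose weights do not depend on the accuracy. These works control the final output, rather than a whole trajectory and its derivatives, and do not determine the minimal width.

Several of our ingredients have earlier sources. Storing a program in a real weight goes back to Siegelmann and Sontag [14]. Registers, and neurons operated in their linear range, are used by Kidger and Lyons [8]. Computing in an occupied register and restoring it afterwards is the idea of catalytic computation [15]. Lie brackets are applied to networks in [16]. Our clock is the interval map of Eirola, Osipov and Söderbacka, whose rotation-like attracting orbits are studied in [17]. We need different orbits, which pass through prescribed points.

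We use four known results.

**(F1)** Linear combinations of the functions $\sigma(\ell(y)+t)$, with $\ell$ linear and $t\in\mathbb R$, are dense in $C^r$ on every compact box [3; 18, Theorem 4.1].

**(F2)** Let $Z$ be an iterated Lie bracket of $k$ smooth complete vector fields. The corresponding iterated commutator of their time-$t$ flows is $\mathrm{id}+t^kZ+O(t^{k+1})$ in $C^r$ on compact sets [19].

**(F3)** Let $S_0\subset S_1\subset S_2\subset\mathbb R^d$ be convex, with $S_0,S_2$ compact and $S_1$ open. Suppose $F$ is continuous, $F^j(S_1)\subset S_2$ for $j\le m$, and $F^m(S_1)\cup F^{m+1}(S_1)\subset S_0$. Then $F$ has a fixed point in $S_0$ [20].

**(F4)** The number of connected components of the fixed point set of (1) is bounded in terms of $N_u$ and $N_h$ only. This is Khovanskii's bound [21]. It applies because $\sigma'=\sigma-\sigma^2$, so the neuron outputs form a Pfaffian chain.

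## 3 The network and construction details

Let the modeled system be

$$\dot x=f(x,p),\qquad x\in\mathbb R^d,\quad p\in\mathbb R^q,\quad f\in C^\infty,\tag{2}$$

with flow $\varphi^t(x,p)$. Let $K$ be a compact set of pairs $(x_0,p)$ whose solutions exist for $0\le t\le T$.

The first $d$ components of $u_n$ are denoted by $x_n$. The other $N_u-d$ components are auxiliary, and their initial values do not depend on $(x_0,p)$. One iteration represents a time step $\Delta t$. The error of the model is

$$E_r=\sup_{0\le t\le T}\big\|x_{\lfloor t/\Delta t\rfloor}-\varphi^t\big\|_{C^r(K)},\tag{3}$$

where the norm is the maximum over $K$ of all components of the derivatives in $(x_0,p)$ of order at most $r$.

A size $(N_u,N_h)$ is *universal* if, for all $f,K,T,r$ and $\varepsilon>0$, some choice of the weights, the auxiliary initial values and $\Delta t$ gives $E_r<\varepsilon$. We call the network *driven* if $a_0$ and $a_1$ may depend on $n$. Otherwise it is autonomous, as in (1). Put

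$$D=d+\max(q,1).$$

**Theorem 1.**

(a) The autonomous network with $N_u=d+2$, $N_h=D+1$ is universal. So is the driven network with $N_u=d+1$, $N_h=D$.

(b) The autonomous network with $N_u=d+1$, $N_h=2d(d+q)+1$ is universal.

**Theorem 2.**

(a) There are $f,K,T$ and $\varepsilon_0>0$ such that every network with $N_h<D$, driven or not and with any $N_u$, has $E_0\ge\varepsilon_0$.

(b) No autonomous network size with $N_u=d$ is universal.

We prove Theorem 1 in this section and Theorem 2 in the next. Convergence of maps will mean convergence with all derivatives on compact sets. It is preserved by finite compositions.

### 3.1 The clock

The clock is a single neuron acting on its own variable:

$$s_{n+1}=g(s_n),\qquad g(s)=s+\alpha-\beta\sigma(s).\tag{4}$$

For large $\alpha$ and $\beta$ it fires, drops far below zero, and climbs back in steps of nearly $\alpha$. The values at which it fires can be prescribed.

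**Lemma 1.** Let $\sigma(\hat s_l)=n_l/Q$ for $l=1,\dots,M$, with integers $0<n_l<Q$. For every large $\alpha$ there is $\beta$ such that $g$ has an orbit of period $P=Q+\sum n_l$ with the following properties.

- It passes in order through points $s^{(1)},\dots,s^{(M)}$ and through a critical point $s_c$ of $g$. In particular it is superstable.
- All its other points are at most $-\alpha/2$.
- As $\alpha\to\infty$, we have $s^{(l)}\to\hat s_l$ and $s_c\to+\infty$.

*Proof.* Put $\beta=Q\alpha+\theta$ with $0\le\theta\le2\ln\alpha$. All estimates below are for $\alpha\to\infty$ and are uniform in $\theta$. The positive root of $\beta\sigma'(s)=1$ is $s_c=\ln\alpha+O(1)$, and $\beta(1-\sigma(s_c))=1/\sigma(s_c)\to1$. For $s\le-\alpha/2$ we have $g(s)=s+\alpha+o(1)$ and $g'(s)>0$.

The intervals $I_l=\{s:|\beta\sigma(s)-n_l\alpha|\le\alpha/4\}$ stay in a fixed bounded set. Let $s\in I_l$. Since $g(y)\le y+\alpha$ for all $y$, the iterates $g^i(s)$ with $0<i<n_l$ are at most $s-3\alpha/4\le-\alpha/2$. Hence

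$$g^{n_l}(s)=s+n_l\alpha-\beta\sigma(s)+o(1).$$

Also $g'<0$ on $I_l$. So $g^{n_l}$ is strictly decreasing on $I_l$, and its image covers $[-\alpha/8,\alpha/8]$.

Set $s^{(M+1)}=s_c$. For $l=M,\dots,1$, let $s^{(l)}\in I_l$ be the unique solution of $g^{n_l}(s^{(l)})=s^{(l+1)}$. These points depend continuously on $\theta$. They satisfy $\beta\sigma(s^{(l)})=n_l\alpha+O(\ln\alpha)$, so $s^{(l)}\to\hat s_l$.

In the same way, $g^i(s_c)\le-\alpha/2$ for $0<i<Q$, and

$$g^Q(s_c)=s_c-\theta+1+o(1).$$

Thus $g^Q(s_c)-s^{(1)}$ is positive at $\theta=0$ and negative at $\theta=2\ln\alpha$. It vanishes at an intermediate value, which closes the orbit. ∎

### 3.2 Programs

Let $z$ denote either $x$ or $(x,v)$, where $v$ is a scalar register. Consider *working neurons* $j=0,\dots,J$, each with a linear input form $w_j(z,p)$ and an output vector $c_j$. An *instruction* $(j,t,b)$, with any number $t$ and any vector $b$, is the map

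$$z\mapsto z+\sigma\big(w_j(z,p)+t\big)c_j+b.\tag{5}$$

A *program* is a finite sequence of instructions $(j_l,t_l,b_l)$, $l=1,\dots,M$. We write $z^{(l)}$ for the result of the first $l$ instructions and $x^{(l)}$ for its $x$-part. With a superscript $x$ denoting the $x$-part of a vector, put

$$\Gamma=\sum_l|b_l^x|+(M+1)\sum_j|c_j^x|.$$

**Lemma 2.** Fix a program, a compact box $\mathcal K$ of points $(z,p)$, an order $r$ and $\eta>0$. There are an autonomous network (1) with state $(z,s)$ and $J+2$ neurons, a number $s_*$ and an integer $P$ such that the orbits starting at $(z,s_*)$ satisfy:

- $s_P=s_*$;
- $\|z_P-z^{(M)}\|_{C^r(\mathcal K)}\le\eta$;
- for each $n\le P$ there is $l$ with $\|x_n-x^{(l)}\|_{C^r(\mathcal K)}\le2\Gamma+\eta$.

*Proof.* Take the network

$$z_{n+1}=z_n+\sum_{j=0}^J\sigma\big(w_j(z_n,p)+k(s_n-j)\big)c_j+\sigma(s_n)c_*,\qquad s_{n+1}=g(s_n).\tag{6}$$

At $s=j+t/k$, as $k\to\infty$, the update of $z$ converges to

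$$z\mapsto z+\sigma(w_j+t)c_j+h_j,\qquad h_j=\sum_{i<j}c_i+\sigma(j)c_*.\tag{7}$$

For fixed $k$, the update converges to the identity as $s\to-\infty$. As $s\to+\infty$ it converges to translation by $h_\infty=\sum_ic_i+c_*$.

The maps (7) differ from instructions only in their constant terms. Define the accumulated offsets $o_l=\sum_{i\le l}(h_{j_i}-b_i)$, and choose $c_*$ so that $o_M+h_\infty=0$. This is a linear equation in which $c_*$ has the coefficient $1+\sum_l\sigma(j_l)$. It gives $(1+\sum_l\sigma(j_l))|c_*^x|\le\Gamma$, and hence $|o_l^x|\le2\Gamma$.

Put $t_l'=t_l-w_{j_l}(o_{l-1},0)$. By induction, the first $l$ maps (7) with the data $(j_1,t_1'),\dots,(j_l,t_l')$ send $z$ to $z^{(l)}+o_l$. A final translation by $h_\infty$ removes $o_M$.

Now fix $k$ large. Approximate the numbers $j_l+t_l'/k$ by numbers $\hat s_l$ with rational $\sigma(\hat s_l)$, and let $Q$ be a common denominator. Apply Lemma 1 and set $s_*=s^{(1)}$. As $\alpha\to\infty$, the step at $s_c$ tends to the translation by $h_\infty$, and the steps with $s\le-\alpha/2$ tend to the identity. Their number does not depend on $\alpha$. Each of these successive approximations can be made arbitrarily accurate, which proves the lemma. ∎

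### 3.3 One step of an arbitrary vector field

Let $G(z,p)$ be a smooth vector field. Given $\mathcal K$, $r$ and $\eta$, we call a program a *$\tau$-step for $G$* if

$$\|z^{(M)}-z-\tau G\|_{C^r(\mathcal K)}\le\eta\tau,\qquad \max_l\|x^{(l)}-x\|_{C^r(\mathcal K)}\le\eta,\qquad \Gamma\le\eta.\tag{8}$$

The register may make large excursions during the program, but $x$ may not.

Suppose the working neurons see $m$ parameters. Write $\xi=(x,p)\in\mathbb R^{d+m}$, let $e_1,\dots,e_d,e_v$ be the coordinate vectors of $z=(x,v)$, and put $e_i=0$ for $i>d$. We use $d+m+1$ working neurons:

$$w_0=\mu v,\quad c_0=-\mu^{-2}e_v;\qquad w_i=v+\kappa\xi_i,\quad c_i=\delta(e_v+e_i),\quad 1\le i\le d+m.\tag{9}$$

**Lemma 3.** For any $G,\mathcal K,r,\eta$ and all sufficiently small $\tau>0$, there are $\delta,\kappa,\mu>0$ such that the neurons (9) admit a $\tau$-step for $G$.

*Proof.* **Step 1: limits of programs.** Fix a small $\delta$. Let $\mu\to0$ first, and then $\kappa\to0$.

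*Scaling.* For $\lambda<1$ choose $t$ with $\sigma'(t)=\mu(1-\lambda)$. Neuron 0 provides the instruction

$$v\mapsto v-\mu^{-2}[\sigma(t+\mu v)-\sigma(t)].$$

We have $|\sigma^{(k)}|\le C_k\sigma'$ and $|(\ln\sigma')'|\le1$. So this map converges to $S_\lambda:v\mapsto\lambda v$ as $\mu\to0$. For $\lambda\ge1$ use $S_\lambda=S_{-1}S_{-\lambda}$.

*Reading.* Apply $S_\kappa$, then the instruction $(i,0,-c_i/2)$, then $S_{1/\kappa}$. The middle instruction adds $[\sigma(\kappa(v+\xi_i))-\frac12]c_i$. As $\kappa\to0$, the change of $x$ tends to zero and the composition tends to

$$R_i:\ v\mapsto(1+\delta/4)v+(\delta/4)\xi_i.$$

For $\gamma\ne0$, the composition $S_{4\gamma/\delta}\,R_i\,S_{\delta/(\gamma(4+\delta))}$ is $v\mapsto v+\gamma\xi_i$. We therefore obtain every map

$$L_\ell:\ v\mapsto\ell=\ell_0v+\sum_i\ell_i\xi_i,\qquad\ell_0\ne0,$$

with a number of instructions bounded in terms of $d+m$. The inverse of $L_\ell$ is of the same type.

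*Writing.* For $i\le d$, the instruction $(i,t,0)$ tends to $W:z\mapsto z+\delta\sigma(v+t)(e_v+e_i)$. Direct substitution shows that $L_\ell^{-1}WL_\ell$ is exactly $z\mapsto z+\delta Y_{i,\ell,t}$, where

$$Y_{i,\ell,t}=\sigma(\ell+t)\Big(e_i+\frac{1-\ell_i}{\ell_0}\,e_v\Big).\tag{10}$$

Call a field *basic* if it is of the form (10), is $\ell e_v$ with any linear form $\ell$, or is constant. For each basic $Y$ and all small $\delta$, the map $z\mapsto z+\delta Y$ is a limit of programs of bounded length. Indeed, for the second type it is a map $L_{v+\delta\ell}$. For the third type, add the constant to the last instruction of $S_1$.

**Step 2: basic fields generate all fields.** Let $\mathcal C$ be the closure in $C^r(\mathcal K)$ of the nonnegative combinations of basic fields. Since $\sigma(-y)=1-\sigma(y)$,

$$Y_{i,\ell,t}+Y_{i,-\ell,-t}=\frac2{\ell_0}\,\sigma(\ell+t)e_v+\text{const}.$$

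Thus $\sigma(\ell+t)e_v\in\mathcal C$ whenever $\ell_0>0$.

Let $h$ be smooth, with $h'\ge0$ of compact support. The functions

$$h(-\infty)+\int h'(a)\,\sigma\big(\lambda(y-a)\big)\,da$$

are the convolutions of $h$ with $\lambda\sigma'(\lambda\,\cdot)$, so they converge to $h$ as $\lambda\to+\infty$. Riemann sums then give $h(\ell)e_v\in\mathcal C$ for $\ell_0>0$.

On a compact interval, any smooth $\psi$ can be written as $h(y)-Cy$ with such an $h$. The field $-C\ell e_v$ is basic. Hence $\psi(\ell)e_v\in\mathcal C$ for all smooth $\psi$ and all $\ell$ with $\ell_0\ne0$.

We may now cancel the $e_v$-component of (10), which gives $\sigma(\ell+t)e_i\in\mathcal C$. Also

$$-\sigma(\ell+t)e_i=\sigma(-\ell-t)e_i-e_i\in\mathcal C.$$

The condition $\ell_0\ne0$ disappears on taking the closure. By (F1), $\mathcal C$ contains every smooth field.

**Step 3: the program.** Taking rational coefficients and allowing repetitions, choose an integer $N$ and basic fields $Y_1,\dots,Y_{M_0}$ with

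$$\Big\|N^{-1}\sum_\nu Y_\nu-G\Big\|_{C^r(\mathcal K)}<\eta/2.$$

Put $\delta=\tau/N$. The composition of the maps $z\mapsto z+\delta Y_\nu$ is $z+\delta\sum Y_\nu+O(\delta^2)$, and every partial composition is $z+O(\delta)$.

Replace these maps by the programs of Step 1. Their total length is bounded independently of $\delta,\kappa,\mu$, and all $b_l^x$ and $c_j^x$ are $O(\delta)$. So $\Gamma=O(\delta)$. In the limit, $x$ changes only during writing and translations. Each $x^{(l)}$ therefore tends to the $x$-part of one of the partial compositions above. Choosing $\delta$, then $\kappa$, then $\mu$ small gives (8). ∎

The register can be omitted at the cost of more neurons.

**Lemma 4.** Let $z=x$, and take the $2d(d+q)$ working neurons with inputs $\xi_j$ and outputs $\pm\delta e_i$, where $j\le d+q$ and $i\le d$. For any $G,\mathcal K,r,\eta$ and all sufficiently small $\tau>0$, there is $\delta>0$ for which they admit a $\tau$-step for $G$.

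*Proof.* Let $\mathcal L$ be the $C^\infty$ closure of the Lie algebra generated by the fields $\sigma(\xi_j+t)e_i$, with brackets taken in $x$.

The closed span of the translates of $\sigma$ contains the constants and all derivatives $\sigma^{(k)}$. As $\sigma^{(k)}$ is a polynomial in $\sigma$ of degree $k+1$, this span contains all polynomials in $\sigma$, and hence all smooth functions of one variable. So $h(\xi_j)e_i\in\mathcal L$ for every smooth $h$. If $\psi$ and $\chi$ do not depend on $x_i$, then

$$[\psi e_i,\,x_i^{k+1}e_i]=(k+1)x_i^k\psi e_i,\qquad[\chi e_i,\,x_i\psi e_i]=\chi\psi e_i.$$

These identities put every polynomial field in $\mathcal L$. Thus $G$ is within $\eta/2$, in $C^r(\mathcal K)$, of a finite sum $\sum Z_\nu$ of iterated brackets of multiples of the generators.

Apply (F2) with $t=\tau^{1/k}$ to each bracket of $k$ fields, and compose the results. We obtain $\mathrm{id}+\tau\sum Z_\nu+o(\tau)$ as a composition of a fixed number of generator flows. Their total absolute time $\vartheta$ tends to zero with $\tau$.

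For fixed small $\tau$, replace each flow by Euler steps of size $\delta$. These are instructions with $b=0$. As $\delta\to0$, the program converges to the composition of flows, and $\Gamma\to2d(d+q)\vartheta$. All partial compositions are $O(\vartheta)$-close to the identity. This gives (8). ∎

### 3.4 Proof of Theorem 1

For part (a) with $q=0$, apply Lemma 3 with $m=0$, $G=(f,-v)$ and $v_0=0$.

For part (a) with $q\ge1$, let the register play the role of the last parameter. Apply Lemma 3 with $m=q-1$, $v_0=p_q$ and

$$G=\big(f(x,p_1,\dots,p_{q-1},v),\,0\big).$$

The network stores $v-p_q$, which starts at zero, and receives $p_q$ through $B_0$. In both cases there are $D$ working neurons. For part (b), apply Lemma 4 with $G=f$.

Let $\mathcal K$ contain in its interior all the solutions of $\dot z=G$ under consideration. Take a $\tau$-step with $\tau=T/L$ for a large integer $L$. Add the clock by Lemma 2, with accuracy $\eta\tau$, and put $\Delta t=\tau/P$. The sizes of the resulting networks are those in the theorem.

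For the driven network no clock is needed. Repeat the program periodically, with $P=M$. To execute $(j,t,b)$, set $a_1=b$, give neuron $j$ the bias $t$, and give all other neurons large negative biases.

In each case,

$$z_{(l+1)P}=z_{lP}+\tau\tilde G(z_{lP},p),\qquad\|\tilde G-G\|_{C^r(\mathcal K)}\le2\eta.\tag{11}$$

Differentiate (11) up to $r$ times with respect to the initial point and the parameters. The result is Euler's scheme for $\dot z=G$ together with its variational equations up to order $r$, with right-hand sides perturbed by $O(\eta)$ on bounded sets. By the usual Gronwall estimate, $z_{lP}$ stays in $\mathcal K$ and is within $O(\eta+\tau)$ of $z(l\tau)$ in $C^r$ for all $l\le L$. The constants depend only on $G,K,T,r$.

For $0\le n\le P$, Lemma 2 and (8) show that $x_{lP+n}$ is obtained from $z_{lP}$ by a map that is $O(\eta)$-close in $C^r$ to the projection onto $x$. Hence $E_r=O(\eta+\tau)$. ∎

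The inequality $E_r<\varepsilon$ involves finitely many iterations, so it holds for an open set of weights and auxiliary initial values. In particular the weights can be rational. With $r=1$, the Jacobian matrices $\partial x_n/\partial x_0$ approximate those of the flow, and so do the finite-time Lyapunov exponents computed from them.

### 3.5 Long runs

When the register carries $p_q$, it restores this parameter only approximately, and the parameter may drift after time $T$. One more neuron removes the drift.

**Corollary.** Let $U\subset\mathbb R^d$ and $\Pi\subset\mathbb R^q$ be compact, with $\varphi^T(U,p)\subset\operatorname{int}U$ for all $p\in\Pi$. For any $r$ and small $\varepsilon>0$, there is an autonomous network with $N_u=d+2$ and $N_h=d+q+2$ with the following properties. The number $N=T/\Delta t$ is an integer and a period of the clock. The map $(x_0,v_0)\mapsto(x_N,v_N)$ sends $U\times[-1,1]$ into itself, and it is $\varepsilon$-close in $C^r(U\times[-1,1]\times\Pi)$ to

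$$(x,v)\mapsto\big(\varphi^T(x,p),\,e^{-T}v\big).$$

*Proof.* Repeat the preceding proof with $m=q$, $G=(f,-v)$ and all $v_0\in[-1,1]$. The limit map sends $U\times[-1,1]$ into its interior, so every nearby map does too. ∎

This network stays trapped for all time and follows a true solution on each successive interval of length $T$. Its $N$-th iterate inherits every property of the product map that persists under small $C^r$ perturbations. For example, hyperbolic equilibria persist as hyperbolic fixed points, and hyperbolic limit cycles persist as normally hyperbolic invariant circles [22].

## 4 Smaller networks

We now prove Theorem 2.

### 4.1 Part (a) for $q\ge1$

Let $K$ contain a ball. Assume that no nonzero constant vector $e\in\mathbb R^{d+q}$ satisfies $\partial_ef=0$ on the concentric ball of half the radius. We call such an $f$ *nondegenerate*. An example is $f=(|x|^2+|p|^2)e_1$, with Euclidean norms and with $T$ small enough for the solutions to exist.

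Suppose that a sequence of networks with $N_h<d+q$ has $E_0\to0$. For each of them, the linear map $(x,p)\mapsto(x,0)A_0+pB_0$ has a unit vector $e$ in its kernel. By induction on $n$, the orbits starting from $\zeta=(x_0,p)$ and from $\zeta+\theta e$ feed identical inputs to all neurons. Their $x$-parts therefore always differ by $\theta e^x$.

Pass to a subsequence along which $e\to e_*$. Then

$$\varphi^t(\zeta+\theta e_*)-\varphi^t(\zeta)=\theta e_*^x$$

for $\zeta$ in the smaller ball, small $\theta$ and $0\le t\le T$. Differentiating in $t$ and $\theta$ at zero gives $\partial_{e_*}f=0$ there, a contradiction. ∎

### 4.2 Part (a) for $q=0$

Here counting inputs gives only $d$ neurons. The additional one is forced by the monotonicity of $\sigma$. Take $T=2$, shift time to $[-1,1]$, and put

$$\gamma(t)=(5+t^2/4,\ t^4,\ t^6,\dots,\ t^{2d}).$$

Consider the curves $te_1$ and $te_1+\gamma(t)$. Their first coordinates have positive derivatives and run through disjoint intervals. So both curves are solutions of one smooth, bounded vector field that depends on $x_1$ only. Let $K$ consist of their two initial points.

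Take a network with $N_h\le d$. Let $\gamma_n$ be the difference of the $x$-parts of its two orbits. Let $\Sigma_n\in\mathbb R^{N_h}$ be the difference of the neuron outputs, summed over the iterations before $n$. The bias $a_1$ cancels, so the difference of the full states is its initial value plus $\Sigma_nA_1$. In particular

$$\gamma_n=\gamma_0+\Sigma_nC,$$

where $C$ consists of the first $d$ columns of $A_1$.

We claim that there are a unit column $\lambda$ and an affine function $a$, with coefficient vector of norm one, such that

$$a(\gamma_n)\cdot(\gamma_{n+1}-\gamma_n)\lambda\ge0\qquad\text{for all }n.\tag{12}$$

If $\operatorname{rank}C<d$, choose $\lambda$ with $C\lambda=0$ and take $a=1$.

Otherwise $N_h=d$ and $\Sigma_n=(\gamma_n-\gamma_0)C^{-1}$. The difference of the states is then an affine function of $\gamma_n$. The bias $a_0$ cancels too, so the difference of the inputs of the first neuron is an affine function $a(\gamma_n)$. Let $\lambda$ be the normalized first column of $C^{-1}$. Then $(\gamma_{n+1}-\gamma_n)\lambda$ is a positive multiple of the difference of the outputs of this neuron. Since $\sigma$ is increasing, (12) holds. If $a\not\equiv0$, normalize it. If $a\equiv0$, then $\gamma_n\lambda$ is constant and we may replace $a$ by $1$. This proves the claim.

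Suppose now that $E_0\to0$ along a sequence of such networks. Pass to a subsequence with $\lambda\to\lambda_*$ and $a\to a_*$. Consider a closed time interval on which $a_*(\gamma(t))>0$. For sufficiently accurate networks, (12) makes $\gamma_n\lambda$ nondecreasing over the corresponding iterations. Hence $\gamma(t)\lambda_*$ is nondecreasing on that interval. The case of negative sign is symmetric, and so

$$a_*(\gamma(t))\cdot\dot\gamma(t)\lambda_*\ge0,\qquad|t|<1.$$

The first factor is a nonzero even polynomial and the second is a nonzero odd polynomial. Their product takes negative values in $(-1,1)$, a contradiction. ∎

A neuron whose input sequence does not depend on $(x_0,p)$ can be absorbed into a time-dependent bias $a_1$. Theorem 2(a) therefore shows that $D+1$ is the exact minimum among networks that contain such a neuron, as (6) does.

### 4.3 Part (b)

Take $\dot x_i=-\sin x_i$ for $i=1,\dots,d$, and $T=4$. Fix $p$. Let $K$ be the union of the closed cubes of radius 1, in the maximum norm, around $L$ different sinks. Suppose an autonomous map $F$ of the form (1) with $N_u=d$ has $E_0<1/4$.

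Place the origin at one of the sinks. Since $\tan(x_i/2)$ decays as $e^{-t}$, the flow carries the cube of radius 1 into the cube of radius $1/2$ at $t=1$, and into the cube of radius $1/4$ for $t\ge2$. The first fact and (3) force $\Delta t\le1$.

Put $m=\lceil2/\Delta t\rceil$, so that $(m+1)\Delta t\le4$. Both $F^m$ and $F^{m+1}$ send the closed cube of radius 1 into the cube of radius $1/2$. The earlier iterates stay in the cube of radius 2. By (F3), $F$ has a fixed point in the cube of radius $1/2$. It has none on the boundary of the cube of radius 1, because $F^m$ moves all those points.

Thus the fixed point set has at least $L$ components. As $L$ is arbitrary, (F4) shows that no fixed $N_h$ can suffice. ∎

## 5 Models

We apply the bounds to the three families of [1], with $K$ containing a ball of initial points and parameters. Theorem 1 gives arbitrary accuracy with $d+q+1$ neurons. By Section 4.1, at least $d+q$ are needed if the family is nondegenerate.

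The right-hand sides are polynomials. It is therefore enough to check that the derivative along a constant vector vanishes identically only if the vector is zero. We mark the components of this vector by primes, and write $x,y,z$ for the three variables.

### 5.1 Lorenz system

For

$$\dot x=a(y-x),\qquad\dot y=x(r-z)-y,\qquad\dot z=xy-bz,$$

the derivative of the third equation is $x'y+xy'-b'z-bz'$. It vanishes only if $x'=y'=z'=b'=0$. The first two equations then give $a'=r'=0$. The smallest width that allows arbitrary accuracy for this family is **6 or 7**.

### 5.2 Rössler system

For

$$\dot x=-y-z,\qquad\dot y=x+ay,\qquad\dot z=b+z(x-c),$$

the second equation gives $x'=y'=a'=0$. The third then gives $z'=b'=c'=0$. The smallest width is again **6 or 7**.

### 5.3 Hindmarsh–Rose neuron

For

$$\dot x=y-x^3+3x^2-z+I,\qquad\dot y=1-5x^2-y,\qquad\dot z=r\big(4(x+1.6)-z\big),$$

with parameters $I$ and $r$, the second equation gives $x'=y'=0$. The third gives $r'=z'=0$, and the first gives $I'=0$. The smallest width is **5 or 6**. Stiffness of the system does not affect this count.

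If the parameters are frozen, five neurons suffice for each of the three systems, and for every other smooth three-dimensional ODE.

## 6 Conclusion

The perceptron map (1) is universal at a fixed size. For $d$ variables and $q$ parameters, its minimal width is $D$ or $D+1$, where $D=d+\max(q,1)$. The minimum is exactly $D$ with time-dependent biases, and exactly $D+1$ for networks with an autonomous clock neuron. For autonomous maps, a bounded width is impossible without auxiliary variables and becomes possible with one.

These results concern what the map can represent. The networks trained in [1] work at $\Delta t=0.01$, while ours need a small step and precise weights, both depending on the accuracy. We make no claim that they are faster or that gradient descent finds them. Nor do we prove convergence of infinite-time Lyapunov exponents on chaotic attractors.

It remains open whether an autonomous network with exactly $D$ neurons can be universal. By Section 4, such a network could have no neuron that serves only as a clock.
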